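\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\F}{{\mathcal{F}}}
\newcommand{\wt}{{\textsf{wt}}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lah}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\title[Cancellation-free expansions in the Weyl algebra]{On Cancellation-free Expansions of Words in the\\ Weyl Algebra via Decreasing Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu, Fu, Liang and Wong showed that the coefficients of a Dyck word of the Weyl algebra over the sequences $\{(xD)^k\}_{k\ge0}$ and $\{xD^kx^{k-1}\}_{k\ge0}$ count, with alternating signs, decreasing forest decompositions of a quasi-threshold graph. We consider an arbitrary word with $n$ $D$'s in the $q$-deformed Weyl algebra and an arbitrary sequence of words that grows by insertions of $xD$ or $Dx$. We determine exactly when the coefficients are, up to alternating signs, Laurent polynomials with non-negative coefficients, and we show that they enumerate weighted decreasing forests in every such case. This positivity is already forced by non-negativity at one real value $q\ge n$, and the bound $n$ is best possible. We also classify the expansions that are cancellation-free with any pattern of signs, and interpret all of them by pairs of forests.
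\end{abstract}

\maketitle

\section{Introduction}
Many classical triangles of numbers arise when one family of words in the Weyl algebra is written in terms of another. We work in the \emph{$q$-deformed Weyl algebra} $W$, generated over $\mathbb{Q}(q)$ by $x$ and $D$ subject to $Dx-qxD=1$. All expansions below have coefficients in $\mathbb{Z}[q,q^{-1}]$, and the ordinary Weyl algebra is the case $q=1$. We write $[n]=\{1,\dots,n\}$, and $[a]_q=(1-q^a)/(1-q)$ for every integer $a$.

\subsection{Stirling numbers and Lah numbers for words}
The coefficients of a word over the normally ordered words $x^iD^j$ generalize the Stirling numbers of the second kind. They were interpreted through rook placements by Navon \cite{Navon} and Varvak \cite{Varvak}. A word is a \emph{Dyck word} if it has equally many $x$'s and $D$'s and no prefix has more $D$'s than $x$'s. Engbers, Galvin and Hilyard \cite{EGH} attached a quasi-threshold graph $G_\omega$ to each Dyck word $\omega$ and interpreted the same coefficients through partitions of $G_\omega$ into independent sets.

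Eu, Fu, Liang and Wong \cite{EFLW} introduced two companion expansions of a Dyck word with $n$ $D$'s,
\begin{equation}\label{eq:EFLW}
\omega=\sum_{k=0}^n(-1)^{n-k}\stir{\omega}{k}_q(xD)^k=\sum_{k=0}^n(-1)^{n-k}\lah{\omega}{k}_q xD^kx^{k-1}.
\end{equation}
Their main results \cite[Theorems 2.2 and 2.6]{EFLW} state that, at $q=1$, the first coefficient counts the decreasing spanning forests of $G_\omega$ with $k$ trees, and the second counts the partitions of $G_\omega$ into $k$ decreasing forests. They gave a $q$-weighted forest model for the first coefficient, and one for the second when $\omega=(xD)^n$ or $\omega=x^nD^n$. They also gave rook models for both.

Decreasing forests of general graphs were related to the chromatic polynomial by Hallam and Sagan \cite{HS}. Later work on words includes graph and rook models for normal ordering under other commutation relations \cite{Gonzales,MOS}, and Maier's expansions \cite{Maier} of powers of one word containing a single $D$ in powers of another such word.

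\subsection{Expansions over chains of words}
Throughout, $\omega$ is any word with $n$ $D$'s and $n+e$ $x$'s, where $n\ge1$ and $e\ge0$. Words with fewer $x$'s than $D$'s reduce to this case under the anti-automorphism of $W$ that exchanges $x$ and $D$. The \emph{height} of a letter $D$ in a word is the number of $D$'s to its right minus the number of $x$'s to its right. Let $h_1,\dots,h_n$ be the heights in $\omega$ from left to right, and let $H$ be their multiset.

A \emph{chain} is a sequence of words $\mu=(\mu_0,\dots,\mu_n)$ such that $\mu_0=x^e$ and $\mu_j$ arises from $\mu_{j-1}$ by inserting $xD$ or $Dx$ at any position. An insertion preserves the existing heights. Let $b_j$ be the height of the new $D$ in $\mu_j$. For example, the sequences
\[
\mu_k=(xD)^k,\qquad \mu_k=xD^kx^{k-1},\qquad \mu_k=x^{e+k}D^k
\]
are chains with $b_j=0$, $b_j=1-j$ and $b_j=j-1$, respectively. For every chain there is a unique expansion
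\begin{equation}\label{eq:expansion}
\omega=\sum_{k=0}^n(-1)^{n-k}\,C_k(q)\,\mu_k .
\end{equation}
Our basic tool is a multivariate refinement of $C_k(q)$ in which the coefficient of every monomial is a product of binomial coefficients (Theorem \ref{thm:product}).

\subsection{Decreasing forests and positivity}
Starting from $R_0=H$, perform the following step for $j=1,\dots,n$.
\begin{itemize}
\item If $b_j\in R_{j-1}$, delete one copy of $b_j$ to obtain $R_j$.
\item If $b_j<\min R_{j-1}$, delete one copy of the minimum to obtain $R_j$.
\item Otherwise the procedure fails.
\end{itemize}
We say that $\omega$ \emph{covers} $\mu$ if all $n$ steps succeed.

We prove that if $\omega$ covers $\mu$, then each $C_k(q)$ enumerates weighted decreasing forests of a graph attached to $\omega$ (Theorem \ref{thm:forest}). The two theorems of Eu et al.\ are special cases, and we obtain a weighted forest model of $\lah{\omega}{k}_q$ for every Dyck word (Corollary \ref{cor:classical}). The hypothesis cannot be weakened: for $n\ge2$, if the numbers $C_k(q_0)$ are all non-negative for a single real $q_0\ge n$, then $\omega$ covers $\mu$ (Theorem \ref{thm:positivity}). This implication fails for every $0<q_0<n$.

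The closest earlier results on signs concern total non-negativity. Galvin and Pacurar \cite{GP} studied the matrix that expresses the polynomials $\prod_{i\le m}(t-e_i)$ in the basis $\prod_{j\le k}(t-a_j)$. For non-decreasing $(a_j)$ they showed that all its minors are non-negative exactly when a restricted growth condition holds, and Galvin and Zhang \cite{GZ} extended the characterization to arbitrary real sequences. The covering procedure is in the spirit of these conditions, which already give sufficient conditions for the numerical non-negativity of the entries. Their converse statements assume a property of the whole matrix, whereas Eq.\,(\ref{eq:expansion}) is a single row of it.

\subsection{Arbitrary patterns of signs}
Call the expansion (\ref{eq:expansion}) \emph{cancellation-free} if, for each $k$, one of $\pm C_k(q)$ lies in $\mathbb{N}[q,q^{-1}]$. This notion includes normal ordering as well as Eq.\,(\ref{eq:EFLW}). We classify all cancellation-free expansions by a condition on the heights, and show that an expansion is cancellation-free as soon as no $C_k(q)$ changes sign on $0<q<\infty$ (Theorem \ref{thm:signs}). In all these cases the coefficients count pairs of forests (Theorem \ref{thm:pairs}).

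Section 2 establishes the product formula. The forests are introduced in Section 3, and the converse is proved in Section 4. Section 5 treats arbitrary signs. Section 6 shows by examples that two further natural extensions are false.

\section{A product formula for the coefficients}
We first translate Eq.\,(\ref{eq:expansion}) into an identity between polynomials and then expand its coefficients.

\subsection{Reduction to polynomials}
The following factorization is well known; see \cite{Varvak}, \cite[Section 5]{EFLW} and \cite[Section 3]{GRWY}.

\begin{lem}\label{lem:factor}
In $W$ we have $\omega=x^e\prod_{i=1}^n q^{-h_i}\big(xD-[h_i]_q\big)$.
\end{lem}

\begin{proof}
Let $W$ act on polynomials in $z$ by $xz^N=z^{N+1}$ and $Dz^N=[N]_qz^{N-1}$. When $\omega$ is applied to $z^N$ with $N$ large, its $i$th $D$ contributes the factor $[N-h_i]_q=q^{-h_i}([N]_q-[h_i]_q)$. So the two sides agree on $z^N$. Their difference is a linear combination of the words $x^{e+j}D^j$. The word $x^{e+j}D^j$ sends $z^N$ to $z^{N+e}$ times a polynomial of degree $j$ in $q^N$, so this combination is zero.
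\end{proof}

Let $y_l$ ($l\in\mathbb{Z}$) be indeterminates and put $w_l=y_{l+1}-y_l$. Define $c_0,\dots,c_n$ by
\begin{equation}\label{eq:newton}
\Phi(t):=\prod_{h\in H}(t+y_h)=\sum_{k=0}^n c_kP_k(t),\qquad P_k(t):=\prod_{j=1}^k(t+y_{b_j}).
\end{equation}
Thus $c_n=1$. Write $c_k(q)$ for the specialization $y_l=[l]_q$, under which $w_l=q^l$. Taking $t=-xD$ and applying Lemma \ref{lem:factor} to $\omega$ and to each $\mu_k$, we obtain the existence and uniqueness of (\ref{eq:expansion}), with
\begin{equation}\label{eq:Cc}
C_k(q)=q^{\nu_k}c_k(q),\qquad \nu_k:=(b_1+\dots+b_k)-(h_1+\dots+h_n).
\end{equation}
We shall also use the quotient of $\Phi$ on division by $P_k$,
\begin{equation}\label{eq:quotient}
Q_k(t)=\sum_{j=k}^n c_j\prod_{i=k+1}^{j}(t+y_{b_i}).
\end{equation}

Eq.\,(\ref{eq:newton}) makes sense for any multiset $H$ of $n$ integers and any integers $b_1,\dots,b_n$. All such data come from a word and a chain after a common translation, because insertions into $x^e$ can produce any heights in the interval $[-e-1,0]$. A translation only multiplies $c_k(q)$ by a power of $q$.

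\subsection{The product formula}
Whenever an index $0\le k<n$ is under discussion, we put $d=n-k$. Let $B_k$ be the multiset $\{b_1,\dots,b_{k+1}\}$, and define
\[
\varphi_k(l)=\#\{h\in H:h>l\}-\#\{b\in B_k:b>l\}\qquad(l\in\mathbb{Z}).
\]
Note that $\varphi_k(l)=0$ for $l\gg0$ and $\varphi_k(l)=d-1$ for $l\ll0$. For a sequence of integers $l_1\ge\dots\ge l_r$, let $m_l$ be the number of its terms equal to $l$ and $M_l$ the number of its terms greater than $l$. Define
\begin{equation}\label{eq:T}
T_k(l_1,\dots,l_r)=\prod_{l\in\mathbb{Z}}\binom{\varphi_k(l)-M_l}{m_l}
=\frac{1}{\prod_l m_l!}\prod_{i=1}^r\big(\varphi_k(l_i)-i+1\big).
\end{equation}
The upper entries of the binomial coefficients may be negative. We call $\varphi_k(l_i)-i+1$ the \emph{$i$th factor} of the sequence.

\begin{thm}\label{thm:product}
For every word, every chain and $0\le k<n$, we have
\[
c_k=\sum_{l_1\ge\dots\ge l_d}T_k(l_1,\dots,l_d)\,w_{l_1}\cdots w_{l_d}.
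\]
\end{thm}

\begin{proof}
The sum is finite, since the first factor vanishes for $l_1\gg0$ and the last one vanishes for $l_d\ll0$. Consider the power series
\[
A_l(u)=\prod_{h\in H,\,h>l}\big(1+(y_h-y_l)u\big)\prod_{b\in B_k,\,b>l}\big(1+(y_b-y_l)u\big)^{-1}.
\]
Let $L$ be smaller than all elements of $H$ and $B_k$. Divide Eq.\,(\ref{eq:newton}) by $P_{k+1}(t)$ and put $t=u^{-1}-y_L$. The left-hand side becomes $u^{1-d}A_L(u)$. The ratio $P_j/P_{k+1}$ is a polynomial in $u^{-1}$ for $j>k$, is $u+O(u^2)$ for $j=k$, and is $O(u^2)$ for $j<k$. Hence $c_k$ is the coefficient of $u^d$ in $A_L(u)$.

The products defining $A_{l+1}$ may be extended over the elements equal to $l+1$, which contribute $1$. Since
\[
1+(y_a-y_{l+1})\frac{u}{1+w_lu}=\frac{1+(y_a-y_l)u}{1+w_lu},
\]
it follows that
\[
A_l(u)=(1+w_lu)^{\varphi_k(l)}A_{l+1}\Big(\frac{u}{1+w_lu}\Big).
\]
In other words, $A_l$ arises from $A_{l+1}$ by replacing each power $u^M$ with
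\[
\sum_{m\ge0}\binom{\varphi_k(l)-M}{m}w_l^m\,u^{M+m}.
\]
Starting from $A_l=1$ for large $l$ and descending to $l=L$ gives the formula.
\end{proof}

The first step of this proof is a form of the known expression of connection coefficients by symmetric functions \cite[Lemma 3.2]{GP}. The substitution in the second step is the usual rule for twisting Chern classes by a line bundle \cite[Example 3.2.2]{Fulton}, and it extends the recurrence in \cite[Lemma 2.1]{EFLW}.

The signs in Theorem \ref{thm:product} will be controlled by the \emph{drop set}
\[
S_k=\big\{s\in\{0,1,\dots,d\}:\ \varphi_k(l')\ge s>\varphi_k(l)\text{ for some }l'>l\big\}.
\]

\subsection{Reversal}
Reading $\omega$ and each $\mu_j$ backwards gives a word $\overline\omega$ and a chain $\overline\mu$, whose data we mark with a bar. A height $h$ becomes $-e-1-h$. For an integer $l$ put $l^*=-e-2-l$. Then $\overline\varphi_k(l^*)=d-1-\varphi_k(l)$. Consequently the $(d+1-i)$th factor of $(l_d^*,\dots,l_1^*)$ for the reversed data is the negative of the $i$th factor of $(l_1,\dots,l_d)$, and
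\begin{equation}\label{eq:reversal}
\overline{S}_k=\{d-s:s\in S_k\},\qquad \overline c_k(q)=(-1)^dq^{-(e+2)d}\,c_k(q^{-1}).
\end{equation}

\section{Decreasing forests for arbitrary words}
In this section we attach a graph to any word and show that the numbers in Eq.\,(\ref{eq:T}) count certain forests in it.

\subsection{Admissible forests}
Extend the sequence of heights by $h_{n+j}=-j$ for $j\ge1$. Let $\widehat G_\omega$ be the graph on the positive integers in which $i<j$ are adjacent if
\[
h_j<h_p\quad\text{for all } i\le p<j .
\]
If $\omega$ is a Dyck word and $j\le n$, this says that the $i$th $D$ lies between the $j$th $D$ and the $x$ matched with it. So in that case the subgraph induced on $[n]$ is the graph $G_\omega$ of \cite{EGH,EFLW}. The vertices beyond $n$ correspond to padding $\omega$ with further letters, a device used in \cite{EGH} for normal ordering.

We have $h_{p+1}\ge h_p-1$ for all $p$, and $h_p\to-\infty$. Hence \emph{the larger neighbors of a vertex $i$ consist of exactly one vertex of each height $l<h_i$}.

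A \emph{forest of $\omega$} is obtained by giving some of the vertices $i\in[n]$ a \emph{parent}, chosen among the larger neighbors of $i$. Labels decrease from parents to children, so this is a decreasing forest. By its \emph{roots} we mean the vertices of $[n]$ without a parent. The \emph{level} of an edge is the height of its parent end, and $\wt(F)$ is the sum of the levels of the edges of $F$.

A vertex $i\in[n]$ is \emph{exposed at level $l$} if $h_i\ge l$ and $i$ has no parent of height at least $l$. Given a multiset $B$ of integers, go through its elements in weakly decreasing order. Each element $b$ \emph{marks} the largest unmarked vertex exposed at level $b$, if there is one. The forest is \emph{$B$-admissible} if every marked vertex is a root.

\begin{lem}\label{lem:count}
Let $0\le k<n$ and $0\le r\le d$, and suppose that $S_k$ has no element smaller than $r$. For any $l_1\ge\dots\ge l_r$, the number of $B_k$-admissible forests of $\omega$ having $r$ edges, of levels $l_1,\dots,l_r$, is $T_k(l_1,\dots,l_r)$.
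\end{lem}

\begin{proof}
We build the forest in stages, from high levels to low ones. At stage $l$ we first select the $m_l$ vertices that receive a parent of height $l$, and then let the copies of $l$ in $B_k$ place their marks. This is possible because exposure at level $l$ depends only on the edges of level at least $l$.

Call a vertex of $[n]$ \emph{free} at stage $l$ if its height exceeds $l$ and it has received neither a parent nor a mark at an earlier stage. The forest is admissible exactly when only free vertices are selected. The parent of a selected vertex is determined by $l$.

We claim that if stage $l$ is reached and $M_l<r$, then there are exactly $\varphi_k(l)-M_l$ free vertices. For large $l$ both numbers are $0$. Suppose that $M_l<r$ and that the claim holds for $l+1$. As stage $l+1$ has been completed,
\[
M_l=M_{l+1}+m_{l+1}\le\varphi_k(l+1).
\]
Since $M_l\notin S_k$, this gives $M_l\le\varphi_k(l)$. After the selection at stage $l+1$, the number of unmarked vertices exposed at level $l+1$ is
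\[
\varphi_k(l+1)-M_l+\#\{h\in H:h=l+1\}=\varphi_k(l)-M_l+\#\{b\in B_k:b=l+1\}.
\]
So every copy of $l+1$ in $B_k$ marks a vertex, and $\varphi_k(l)-M_l$ vertices are free at stage $l$. This proves the claim.

Thus stage $l$, if reached, offers $\binom{\varphi_k(l)-M_l}{m_l}$ choices regardless of the earlier ones. This is also true when $M_l=r$, since then $m_l=0$. Multiplying over $l$ completes the proof.
\end{proof}

\subsection{The forest interpretation}
Denote by $g_j$ the element deleted at step $j$ of the covering procedure. Thus $g_j\ge b_j$, and $g_j=\min R_{j-1}$ whenever $g_j>b_j$.

\begin{lem}\label{lem:cover}
If $\omega$ covers $\mu$, then $S_k\subseteq\{n-k\}$ for $0\le k<n$.
\end{lem}

\begin{proof}
Since $H$ consists of $R_{k+1}$ together with $g_1,\dots,g_{k+1}$, we have
\[
\varphi_k(l)=\#\{h\in R_{k+1}:h>l\}+\#\{j\le k+1:b_j\le l<g_j\}.
\]
If the second term is not zero, then all $d-1$ elements of $R_{k+1}$ exceed $l$. Hence $\min(\varphi_k(l),d-1)$ always equals the first term, which is weakly decreasing in $l$. It follows that no $s\le d-1$ lies in $S_k$.
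\end{proof}

For $0\le k<n$, let $\F(\omega,\mu,k)$ be the set of $B_k$-admissible forests of $\omega$ with $k$ roots. Let $\F(\omega,\mu,n)$ consist of the forest without edges.

\begin{thm}\label{thm:forest}
If the word $\omega$ covers the chain $\mu$, then for $0\le k\le n$ we have
\begin{equation}\label{eq:forest}
C_k(q)=q^{\nu_k}\sum_{F\in\F(\omega,\mu,k)}q^{\wt(F)}.
\end{equation}
In particular, $\omega=\sum_k(-1)^{n-k}|\F(\omega,\mu,k)|\,\mu_k$ in the ordinary Weyl algebra.
\end{thm}

\begin{proof}
The case $k=n$ is clear. For $k<n$, a forest with $k$ roots has $d$ edges. By Lemma \ref{lem:cover} we may apply Lemma \ref{lem:count} with $r=d$. Theorem \ref{thm:product} then says that $c_k$ enumerates $\F(\omega,\mu,k)$, with weight $w_l$ on each edge of level $l$. Put $w_l=q^l$ and use Eq.\,(\ref{eq:Cc}).
\end{proof}

\begin{exa}
The word $\omega=xxDxDDDx$ is not a Dyck word, and its heights are $1,1,0,-1$. It covers the chain
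\[
\mu_1=Dx,\quad \mu_2=Dx^2D,\quad \mu_3=D^2x^3D,\quad \mu_4=D^2x^4D^2,
\]
for which $(b_1,\dots,b_4)=(-1,0,-2,1)$. The vertices $3,4,6$ have heights $0,-1,-2$. In a member of $\F(\omega,\mu,3)$, the vertex $1$ has one of these three as its parent. In a member of $\F(\omega,\mu,2)$, each of the vertices $1$ and $2$ does. The sets for $k=0,1$ are empty. Therefore
\[
\omega=q^{-3}\mu_4-q^{-6}[3]_q\,\mu_3+q^{-6}[3]_q^2\,\mu_2 .
\]
\end{exa}

\subsection{The $xD$-Stirling numbers and $xD$-Lah numbers}
A Dyck word has non-negative heights, so it covers every chain with all $b_j\le0$. We now specialize to the two chains in Eq.\,(\ref{eq:EFLW}). A \emph{partition of $G_\omega$ into $k$ decreasing forests} is a decreasing spanning forest $F$ of $G_\omega$ together with a partition of its trees into $k$ non-empty blocks. List the blocks in decreasing order of their largest roots, and let $t_j$ be the number of trees in the $j$th block.

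\begin{cor}\label{cor:classical}
Let $\omega$ be a Dyck word and let $a=h_1+\dots+h_n$. Then
\[
\stir{\omega}{k}_q=q^{-a}\sum q^{\wt(F)},\qquad
\lah{\omega}{k}_q=q^{k-a}\sum q^{\wt(F)-(t_1+2t_2+\dots+kt_k)}.
\]
The first sum is over the decreasing spanning forests of $G_\omega$ with $k$ trees, and the second is over the partitions of $G_\omega$ into $k$ decreasing forests.
\end{cor}

\begin{proof}
The case $k=n$ is immediate from Eq.\,(\ref{eq:Cc}), so let $k<n$. For $\widehat F\in\F(\omega,\mu,k)$, let $F$ be its restriction to $[n]$ and let $X$ be the set of roots of $F$. Then $X$ is the set of vertices exposed at level $0$.

For the first chain, $B_k$ consists of $k+1$ zeros. At most $k$ vertices can be marked, so $|X|\le k$ and $\widehat F=F$. Conversely, every decreasing spanning forest of $G_\omega$ with $k$ trees is admissible.

For the second chain, $B_k=\{0,-1,\dots,-k\}$. Let $X_j$ be the set of unmarked vertices exposed at level $1-j$ just before the element $1-j$ acts, so that $X=X_1\supseteq\dots\supseteq X_{k+1}$. At most $k$ vertices can be marked, so $X_{k+1}$ is empty. Hence all $k$ roots of $\widehat F$ are marked, and $X_k$ is not empty. For $j\le k$, the set $X_j\setminus X_{j+1}$ consists of the root $\max X_j$ and the children of the vertex $n+j$. These $k$ sets partition $X$ and appear in decreasing order of their maxima.

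Conversely, given $F$ and such a partition of $X$, make $n+j$ the parent of all but the largest element of the $j$th block. This produces an admissible forest and inverts the construction. Finally, $\wt(\widehat F)=\wt(F)-\sum_j j(t_j-1)$ and $\nu_k=-\binom k2-a$.
\end{proof}

Setting $q=1$ recovers \cite[Theorems 2.2 and 2.6]{EFLW}.

\section{A sharp criterion for positivity}
We now prove that Theorem \ref{thm:forest} accounts for every expansion in which all $C_k(q)$ have non-negative coefficients. For $n=1$ this is clear from $c_0(q)=[h_1]_q-[b_1]_q$.

\begin{thm}\label{thm:positivity}
Let $n\ge2$. For every word $\omega$ and every chain $\mu$, the following are equivalent.
\begin{enumerate}
\item[(i)] The word $\omega$ covers $\mu$.
\item[(ii)] Eq.\,{\rm(\ref{eq:forest})} holds for all $k$.
\item[(iii)] $C_k(q)\in\mathbb{N}[q,q^{-1}]$ for all $k$.
\item[(iv)] There is a real number $q_0\ge n$ such that $C_k(q_0)\ge0$ for all $k$.
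\end{enumerate}
\end{thm}

\begin{proof}
In view of Theorem \ref{thm:forest}, only (iv)$\Rightarrow$(i) needs proof. Assume (iv), and suppose that the procedure fails at step $k+1$. Put $b=b_{k+1}$ and $R=R_k$. Then $|R|=d$, $b\notin R$ and $\min R<b$. Let $\alpha\le d-1$ be the number of elements of $R$ greater than $b$.

In this proof we specialize $y_l=q_0^{\,l-b}$. These values are the images of the $[l]_{q_0}$ under an increasing affine map, so the numbers $c_j$ remain non-negative. Write $Q_k(t)=\sum_{i=0}^da_it^{d-i}$ and $a_{-1}=0$. We estimate
\[
\Delta=a_\alpha-a_{\alpha+1}-a_{\alpha-1}
\]
from above and from below.

\smallskip
\emph{The upper bound.} Write $Q_{k+1}(t)=\sum_{i=0}^{d-1}f_it^{d-1-i}$. By Eq.\,(\ref{eq:quotient}) and $c_n=1$, the numbers $f_0,\dots,f_{d-1}$ are positive. Put $f_d=c_k\ge0$, and $f_i=0$ for $i<0$. From $Q_k=c_k+(t+1)Q_{k+1}$ we get $a_i=f_i+f_{i-1}$ for $-1\le i\le d$. Therefore
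\begin{equation}\label{eq:upper}
\Delta=-f_{\alpha+1}-f_{\alpha-2}\le0 .
\end{equation}

\smallskip
\emph{The lower bound.} As $Q_k$ is the polynomial part of $\Phi/P_k$, the numbers $a_0,\dots,a_d$ are the first coefficients of the series $\Lambda(u)\prod_{h\in R,\,h>b}(1+y_hu)$, where
\[
\Lambda(u)=\sum_{i\ge0}\lambda_iu^i=\prod_{h\in R,\,h<b}(1+y_hu)\prod_{j=1}^k\Big(1+\frac{(y_{g_j}-y_{b_j})u}{1+y_{b_j}u}\Big).
\]
If $j\le k$ and $g_j\ne b_j$, then $b_j<g_j\le\min R<b$, so $y_{g_j}\le1/q_0$ and $y_{b_j}\le q_0^{-2}\le1/4$. Hence $\lambda:=\lambda_1$ satisfies
\[
0<\lambda\le (n-\alpha)/q_0,
\]
and the second inequality is strict if $k\ge1$.

A factor of $\Lambda$ with linear coefficient $\delta$ has its coefficients bounded in absolute value by those of $\exp\big(\delta u/(1-u/4)\big)$. So the coefficients of $\Lambda$ are bounded by those of $\exp\big(\lambda u/(1-u/4)\big)$. Using $j!\ge2^{j-1}$, we obtain for $i\ge1$
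\begin{equation}\label{eq:lambda}
|\lambda_i|\le\sum_{j=1}^i\binom{i-1}{j-1}\frac{\lambda^j}{j!\,4^{i-j}}\le\lambda\rho^{i-1},\qquad \rho:=\frac\lambda2+\frac14 .
\end{equation}

Let $v_i$ be the $i$th elementary symmetric function of the $\alpha$ numbers $1/y_h$ with $h\in R$ and $h>b$, where $v_i=0$ unless $0\le i\le\alpha$. Put $v=v_1$. Then $v\le\alpha/q_0$, and so
\begin{equation}\label{eq:budget}
v+\lambda\le n/q_0\le1 .
\end{equation}
We have $\prod_{h\in R,\,h>b}(1+y_hu)=Y\sum_iv_iu^{\alpha-i}$, where $Y=\prod_{h\in R,\,h>b}y_h>0$. Consequently
\begin{align}
\Delta/Y&=\sum_{i\ge0}\lambda_i(v_i-v_{i-1}-v_{i+1})\notag\\
&=(1-v)(1-\lambda)-\lambda v_2-\sum_{i\ge2}\lambda_i(v_{i-1}-v_i+v_{i+1}).\label{eq:delta}
\end{align}

Suppose first that $\alpha=0$. Then $\Delta=1-\lambda\ge0$. If $k\ge1$, this inequality is strict, contrary to Eq.\,(\ref{eq:upper}). If $k=0$, then $d=n\ge2$, and Eq.\,(\ref{eq:upper}) gives $\Delta=-f_1<0$, again a contradiction.

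Suppose now that $\alpha\ge1$, so that $v>0$. The inequality $(i+1)v_{i+1}\le vv_i$ shows that $v_0\ge v_1\ge\cdots$ and $v_i\le v^i/i!$. Hence for $i\ge2$
\[
0\le v_{i-1}-v_i+v_{i+1}\le v_{i-1}\le\frac{v^{i-1}}{(i-1)!}.
\]
By Eq.\,(\ref{eq:lambda}), the last sum in Eq.\,(\ref{eq:delta}) is at most
\[
\lambda\big(\exp(v\rho)-1\big)\le\lambda(v\rho+v^2\rho^2),
\]
because $0\le v\rho\le1$. Eq.\,(\ref{eq:budget}) gives $(1-v)(1-\lambda)\ge\lambda v$ and $v+2\rho\le3/2$. The latter yields $v\rho^2\le1/8$ by the inequality of arithmetic and geometric means. Altogether
\[
\Delta/Y\ge\lambda v\Big(1-\frac v2-\rho-v\rho^2\Big)\ge\lambda v\Big(1-\frac34-\frac18\Big)>0,
\]
contrary to Eq.\,(\ref{eq:upper}).
\end{proof}

The bound $q_0\ge n$ is optimal for every $n\ge2$.

\begin{exa}\label{exa:sharp}
Let $0<q_0<n$. Take $\omega=x^e(Dx)^n$, with $\mu_j=(Dx)^jx^e$ for $j<n$ and $\mu_n=(Dx)^{n-1}x^{e+1}D$. All heights of $\omega$ equal $-1$, while $b_1=\dots=b_{n-1}=-e-1$ and $b_n=0$. So the procedure fails at the last step. With $\delta=q^{-2}+\dots+q^{-e-1}$, we have
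\[
c_k(q)=\binom nk\delta^{n-k}\quad(k\le n-2),\qquad c_{n-1}(q)=(n-1)\delta-q^{-1}.
\]
Since $(n-1)\sum_{j\ge1}q_0^{-j}>1$, all the $C_k(q_0)$ are positive once $e$ is large.
\end{exa}

\section{Expansions with arbitrary signs}
In this section no pattern of signs is prescribed. We first study one coefficient $c_k$ as a polynomial in the variables $w_l$, and then the whole expansion under the specialization $w_l=q^l$.

\subsection{The signs in a single coefficient}
Non-negativity in the differences $w_l$ is the kind of positivity found by Graham \cite{Graham} in equivariant Schubert calculus, where sufficient conditions are known for polynomials of this type; see for instance \cite[Corollary 3.5]{Samuel}. The drop set gives an exact criterion.

\begin{thm}\label{thm:single}
Let $0\le k<n$, and regard $c_k$ as a polynomial in the $w_l$.
\begin{enumerate}
\item[(i)] If $S_k$ is empty, then $c_k=0$.
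\item[(ii)] If $S_k=\{s\}$, then $(-1)^{d-s}c_k$ is non-zero and has non-negative coefficients.
\item[(iii)] If $|S_k|\ge2$, then $c_k$ has coefficients of both signs.
\end{enumerate}
\end{thm}

\begin{proof}
Take a non-zero term in Theorem \ref{thm:product}, and extend its sequence by $l_0\gg0$ and $l_{d+1}\ll0$. The factors of index $0$ and $d+1$ are $1$ and $-1$. If the $i$th factor is positive and the next is negative, then $\varphi_k(l_i)\ge i>\varphi_k(l_{i+1})$, so $l_i>l_{i+1}$ and $i\in S_k$. Such an $i$ exists, which proves (i). If $S_k=\{s\}$, then $s$ is the only such $i$. So the factors of index at most $s$ are positive and the others are negative, and the term has sign $(-1)^{d-s}$.

Conversely, let $s\in S_k$, say $\varphi_k(l')\ge s>\varphi_k(l)$ with $l'>l$. The sequence consisting of $s$ copies of $l'$ and $d-s$ copies of $l$ gives a non-zero term of sign $(-1)^{d-s}$. This completes (ii), and proves (iii) when $S_k$ contains two consecutive integers.

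In the remaining case of (iii), take $s<s'$ in $S_k$, with $l',l$ as above and with $\varphi_k(p')\ge s'>\varphi_k(p)$ for some $p'>p$. Since $s+1\notin S_k$, we have $p'<l$. Consider the sequence consisting of $s$ copies of $l'$, one copy of $l$, $s'-s-1$ copies of $p'$ and $d-s'$ copies of $p$. Its factors are non-zero and exactly $d-s'+1$ of them are negative. Its sign is therefore opposite to that of the term constructed from $s'$.
\end{proof}

Suppose that $S_k=\{s\}$. Let $\F^{\pm}(\omega,\mu,k)$ be the set of pairs $(F,F')$ such that
\begin{itemize}
\item $F$ is a $B_k$-admissible forest of $\omega$ with $s$ edges;
\item $F'$ is a $\overline B_k$-admissible forest of $\overline\omega$ with $d-s$ edges;
\item $l>p^*$ whenever $l$ is the level of an edge of $F$ and $p$ is the level of an edge of $F'$.
\end{itemize}
Let $\wt(F,F')$ be $\wt(F)$ plus the sum of $p^*$ over the levels $p$ of the edges of $F'$.

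\begin{thm}\label{thm:pairs}
If $S_k=\{s\}$, then
\[
C_k(q)=(-1)^{d-s}q^{\nu_k}\sum_{(F,F')\in\F^{\pm}(\omega,\mu,k)}q^{\wt(F,F')}.
\]
\end{thm}

\begin{proof}
By the previous proof, we may restrict the sum in Theorem \ref{thm:product} to the sequences with $l_s>l_{s+1}$, a condition that is void for $s\in\{0,d\}$. For such a sequence, Eq.\,(\ref{eq:T}) and the reversal of factors in Section 2.3 give
\[
T_k(l_1,\dots,l_d)=(-1)^{d-s}\,T_k(l_1,\dots,l_s)\,\overline T_k(l_d^*,\dots,l_{s+1}^*).
\]
Now apply Lemma \ref{lem:count} to $\omega$ with $r=s$ and to $\overline\omega$ with $r=d-s$. The second application is allowed because $\overline S_k=\{d-s\}$.
\end{proof}

\subsection{Cancellation-free expansions}
Terms of opposite signs may cancel under $w_l=q^l$, so Theorem \ref{thm:single} does not by itself determine the signs in $C_k(q)$. However, the terms of highest and lowest degree survive.

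Let $H'_k=H\setminus B_k$ and $B'_k=B_k\setminus H$ be the multiset differences. They have no common value, they satisfy $|H'_k|-|B'_k|=d-1$, and they may replace $H$ and $B_k$ in the definition of $\varphi_k$. If $B'_k$ is empty, then $\varphi_k$ is weakly decreasing and $S_k$ is empty. Otherwise put
\[
\alpha_k=\#\{h\in H'_k:h>\max B'_k\},\qquad \gamma_k=\#\{h\in H'_k:h<\min B'_k\}.
\]

\begin{lem}\label{lem:extreme}
If $B'_k$ is not empty, then $c_k(q)\ne0$. Its coefficient of highest degree has sign $(-1)^{d-\min(\alpha_k,d)}$, and its coefficient of lowest degree has sign $(-1)^{\min(\gamma_k,d)}$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_k$ and $\beta=\max B'_k$. Let $\eta_1\ge\dots\ge\eta_\alpha$ be the elements of $H'_k$ greater than $\beta$, and put $\eta_{\alpha+1}=\beta$. We have $\varphi_k(l)=\#\{i:\eta_i>l\}$ for $l\ge\beta$, and $\varphi_k(\beta-1)<\alpha$.

Every non-zero term in Theorem \ref{thm:product} satisfies $l_i<\eta_i$ for $i\le\min(\alpha+1,d)$. Indeed, at the first violation we would have $l_i\ge\eta_i$, and also $l_i\le l_{i-1}<\eta_{i-1}$ if $i>1$. Then $\varphi_k(l_i)=i-1$, and the $i$th factor would vanish.

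Thus the sequence of any non-zero term is bounded, entry by entry, by the sequence $l_i=\eta_{\min(i,\alpha+1)}-1$. The $i$th factor of the latter is positive for $i\le\alpha$ and negative for $i>\alpha$. So it gives the unique term of highest degree, with the stated sign. Reversal exchanges $\alpha_k$ and $\gamma_k$, so the assertion on the lowest degree follows from Eq.\,(\ref{eq:reversal}).
\end{proof}

We call the index $k$ \emph{interlacing} if $B'_k$ is non-empty and has no repeated element, and exactly one element of $H'_k$, counted with multiplicity, lies between any two consecutive elements of $B'_k$. In this case $\alpha_k+\gamma_k=d$. As $l$ decreases, $\varphi_k(l)$ rises from $0$ to $\alpha_k$, alternates between $\alpha_k$ and $\alpha_k-1$, and finally rises from $\alpha_k-1$ to $d-1$. Hence $S_k=\{\alpha_k\}$ for an interlacing index.

\begin{thm}\label{thm:signs}
For every word $\omega$ and every chain $\mu$, the following are equivalent.
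\begin{enumerate}
\item[(i)] $|S_k|\le1$ for $0\le k<n$.
\item[(ii)] The expansion of $\omega$ over $\mu$ is cancellation-free.
\item[(iii)] No $C_k(q)$ takes both a positive and a negative value on $0<q<\infty$.
\item[(iv)] In each non-zero $C_k(q)$, the coefficients of highest and lowest degree have the same sign.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:single} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Assume (iv).

In passing from $k-1$ to $k$, the number $b_{k+1}$ is removed once from $H'_{k-1}$ if it occurs there, and is added to $B'_{k-1}$ otherwise. If all $B'_k$ are empty, then (i) holds. Otherwise let $k_0$ be the first index with $B'_{k_0}$ non-empty, so that $S_k$ is empty for $k<k_0$. By Lemma \ref{lem:extreme},
\begin{equation}\label{eq:parity}
\min(\alpha_k,d)+\min(\gamma_k,d)\equiv d\pmod 2\qquad(k_0\le k<n).
\end{equation}
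Put $\varepsilon_k=n-k-\alpha_k-\gamma_k$. Let $K\ge k_0$ be the first index with $\alpha_K\gamma_K=0$, or $K=n-1$ if there is none.

\smallskip
\emph{Step 1. For $k_0\le k\le K$, the numbers $\varepsilon_k$ are even, non-negative and weakly increasing, and $k$ is interlacing whenever $\varepsilon_k=0$.}

Since $|B'_{k_0}|=1$, the index $k_0$ is interlacing and $\varepsilon_{k_0}=0$. Let $k_0<k\le K$ and assume the claim up to $k-1$. Note that $\alpha_{k-1},\gamma_{k-1}\ge1$. If $(\alpha_k,\gamma_k)=(\alpha_{k-1},\gamma_{k-1})$, then $\varepsilon_k=\varepsilon_{k-1}-1\ge-1$ is odd. Also $\alpha_k=d-\gamma_k-\varepsilon_k\le d$, and likewise $\gamma_k\le d$. This contradicts Eq.\,(\ref{eq:parity}).

So the pair changes, which requires $b_{k+1}>\max B'_{k-1}$ or $b_{k+1}<\min B'_{k-1}$. By symmetry assume the former. Then $\gamma_k=\gamma_{k-1}$ and $\alpha_k=\alpha_{k-1}-g$ for some $g\ge1$, so
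\[
\varepsilon_k=\varepsilon_{k-1}+g-1\ge\varepsilon_{k-1}\ge0.
\]
Hence $\alpha_k,\gamma_k\le d$, and $\varepsilon_k$ is even by Eq.\,(\ref{eq:parity}). If $\varepsilon_k=0$, then $\varepsilon_{k-1}=0$ and $g=1$. In that case either $b_{k+1}$ is removed from $H'_{k-1}$, or it becomes the maximum of $B'_k$ with exactly one element of $H'_k$ between it and the previous maximum. Either way $k$ is interlacing.

\smallskip
If $K=n-1$, Step 1 gives $\alpha_K+\gamma_K\le1$. So $\alpha_K\gamma_K=0$ in all cases. By Eq.\,(\ref{eq:reversal}), reversal preserves (i) and (iv), and we may assume that $\gamma_K=0$. As $B'_k$ grows and $H'_k$ shrinks with $k$, we have $\gamma_k=0$ for $K\le k<n$. By Lemma \ref{lem:extreme} and (iv), the numbers $c_K(q),\dots,c_n(q)$ are then positive for large $q$.

\smallskip
\emph{Step 2. We have $\alpha_k\ge n-k$ for $K\le k<n$.}

Suppose that $\alpha_k<d$. By Eq.\,(\ref{eq:parity}), $d-\alpha_k$ is even, so $d\ge2$. Replace $b_{k+2}$ by an integer $b$ smaller than all heights and all $b_j$, and let $\widetilde c_{k+1}$ be the resulting coefficient of index $k+1$ in Eq.\,(\ref{eq:newton}). The quotient $Q_{k+1}$ is not affected, and $\widetilde c_{k+1}=Q_{k+1}(-y_b)$. By Eq.\,(\ref{eq:quotient}),
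\[
\widetilde c_{k+1}(q)=\sum_{j=k+1}^nc_j(q)\prod_{i=k+2}^j\big([b_i]_q-[b]_q\big),
\]
which is positive for large $q$. On the other hand, the value of $\alpha_{k+1}$ for the new data is $\alpha_k$. By Lemma \ref{lem:extreme}, the highest coefficient of $\widetilde c_{k+1}(q)$ has sign $(-1)^{d-1-\alpha_k}=-1$. This is a contradiction.

\smallskip
\emph{Step 3. Condition {\rm(i)} holds.}

Step 2 gives $\varepsilon_K\le0$. By Step 1, every $k$ with $k_0\le k\le K$ has $\varepsilon_k=0$ and is interlacing. So $S_k=\{\alpha_k\}$ for these $k$, and in particular $S_K=\{n-K\}$.

We show by induction that $S_k\subseteq\{n-k\}$ for $k>K$. Let $\beta=\max B'_k$. By Step 2, $\varphi_{k-1}(\beta)\ge\varphi_k(\beta)=\alpha_k\ge d$. Since $d\notin S_{k-1}$, it follows that $\varphi_{k-1}(l)\ge d$ for all $l\le\beta$. Hence $\varphi_k(l)\ge d-1$ for all $l\le\beta$. On $l\ge\beta$ the function $\varphi_k$ is weakly decreasing. Thus $\varphi_k(l')\ge s>\varphi_k(l)$ with $l'>l$ forces $l<\beta$, and therefore $s\ge d$.
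\end{proof}

\begin{exa}
Take the normally ordered chain $\mu_k=x^{e+k}D^k$, with $b_j=j-1$. The non-negative heights of any word form an initial segment of $0,1,2,\dots$, because $h_n\le0$ and $h_{p+1}\ge h_p-1$. So the first $b_j$'s are distinct elements of $H$, and the remaining ones exceed all of $H$. It follows that $\overline\omega$ covers $\overline\mu$, and $S_k\subseteq\{0\}$ for all $k$. Theorem \ref{thm:pairs} thus expresses the normal order coefficients of every word through forests of the reversed word.
\end{exa}

\begin{exa}
Up to translation, let $H=\{2,4,\dots,2n\}$. Starting from $\{1,3,\dots,2n+1\}$, delete the smallest or the largest element $n$ times to obtain $B_{n-1},\dots,B_0$ in turn. Every index is interlacing, so the expansion is cancellation-free and $C_k(q)$ has sign $(-1)^{\gamma_k}$. The signs of $C_k$ and $C_{k+1}$ differ exactly when $B_k$ was obtained by deleting the smallest element. Hence all $2^n$ patterns of signs of $C_0,\dots,C_{n-1}$ occur in Theorem \ref{thm:signs}.
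\end{exa}

\section{Concluding Remarks}
It is natural to ask whether the chain can be replaced by any sequence of words $\mu_k$ with $k$ $D$'s and $k+e$ $x$'s. The expansion (\ref{eq:expansion}) still exists, but the implications (iv)$\Rightarrow$(iii) of Theorem \ref{thm:positivity} and (iii)$\Rightarrow$(ii) of Theorem \ref{thm:signs} both become false. Take $\omega=x^3D^3xDxD$, with $\mu_k=xD^kx^{k-1}$ for $k\le4$ and $\mu_5=x^2DxDxD^3x$. Put $p=q^{-1}$ and $\tau_j=p+\dots+p^j$. The corresponding polynomials are
\[
\Phi=t^3(t+1)(t+1+q),\qquad P_5=t(t+1)^3(t-p),
\]
and $P_k=t(t-\tau_1)\cdots(t-\tau_{k-1})$ for $1\le k\le4$. A direct calculation gives
\[
\Phi=P_5+(t+1)\big(\tau_3P_1+(1+\tau_3)P_2+(q-1+p)P_3\big).
\]
Since $(t+1)P_k=P_{k+1}+(1+\tau_k)P_k$ for $1\le k\le3$, all coefficients of the expansion are non-negative for every $q>0$. Yet the coefficient of $P_4$ is $q-1+q^{-1}$.

Theorem \ref{thm:signs} also cannot be localized to one coefficient. For $H=\{2,2,2,5\}$, $b_1=1$ and $b_2=3$, we have $S_1=\{1,3\}$ and
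\[
c_1=(w_4+w_3)(w_2^2-w_2w_1+w_1^2)+w_1^3,
\]
while $c_1(q)=q^8+q^5+q^3$ has no negative coefficient.

Finally, the forest interpretations hold in the ordinary Weyl algebra, but the converse statements depend on the deformation. By Example \ref{exa:sharp}, the integers $C_k(1)$ can all be positive although $\omega$ does not cover $\mu$. We do not know a combinatorial description of the pairs for which this happens.

\end{document}
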